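\documentclass[pre,aps,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}
\title{Asymptotically exact inference of the kinetic Ising model on sparse graphs from pair statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that cavity methods reconstruct the kinetic Ising model on sparse random graphs from magnetizations and pair correlations, with vanishing mean square error, at every coupling strength and from every initial state. On symmetric graphs of known topology, a closed Bethe formula applied to averages over a time window is asymptotically exact for most starting times and most dyadic window lengths. This includes the spin-glass phase. On fully asymmetric graphs, a linear program followed by a concave maximization recovers the unknown topology as well as the couplings and fields. It needs only averages over $O(\log N)$ or more steps of one trajectory, which may be stationary. Neither result assumes mixing, weak couplings or replica symmetry.
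\end{abstract}
\maketitle

\section{Introduction}

Reconstructing the interactions of a network from its activity is a basic task in neuroscience and genetics, and the Ising model is its usual testing ground. Many practical methods first compress the data into magnetizations and pair correlations, and then invert an approximate theory for these quantities. In equilibrium the inversion is computationally hard in the worst case \cite{hard}, and the standard approximations break down at low temperature \cite{bethe,NB}.

For the kinetic Ising model on sparse graphs, Zhang \cite{Zhang} proposed to invert the dynamical cavity equations. They are exact on trees, but their cost is exponential in time, so the algorithm uses a one-time approximation. In simulations with a known graph and ten time steps it beat the mean-field methods. Its error grew with the fraction of symmetric edges, and the learning diverged at strong coupling. Zhang conjectured that on fully asymmetric graphs the method matches exact reconstruction as $N\to\infty$.

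Long recordings raise a further difficulty. After order $\log N$ steps the past of a spin covers a finite fraction of the graph. The absence of short loops then no longer implies the independence on which cavity methods rest.

We prove that cavity reconstruction from pair statistics can be made asymptotically exact at both ends of Zhang's family of graphs, for all coupling strengths and arbitrarily late times. On symmetric graphs we show that averaging over a time window produces a Bethe state, however many states the model has. On fully asymmetric graphs we show that the cavity iteration forgets every initial condition. This yields the conjecture for a concave version of Zhang's estimator, and it also removes the need to know the graph.

Section~\ref{sec:model} defines the model and Sec.~\ref{sec:old} reviews earlier methods. Section~\ref{sec:new} gives the estimators and the two theorems, which are proved in Secs.~\ref{sec:sym} and \ref{sec:asym}. The last section discusses what remains open.

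\section{Kinetic Ising model}\label{sec:model}

The spins $\sigma_i=\pm1$, $1\le i\le N$, are updated in parallel. Given $\sigma(t)$, the spins $\sigma_i(t+1)$ are independent, with means
\begin{equation}
f_{i,t}(\sigma(t))=\tanh\Big(\theta_i(t)+\sum_{j\in\partial i}J_{ij}\sigma_j(t)\Big).
\end{equation}
We write $W$ for this transition kernel. The inverse temperature is absorbed in the parameters. The fields are deterministic, with $|\theta_i(t)|\le\Theta$. The couplings on the edges are independent centered Gaussians of any fixed positive variance. Put $d_i=|\partial i|$, and call $\gamma_i=\Theta+\sum_j|J_{ij}|$ the \emph{width} of $i$.

Fix $C>0$. We consider the two extreme values of the fraction $P_s$ of symmetric edges in \cite{Zhang}.
\begin{itemize}
\item \emph{Symmetric graphs} ($P_s=1$). Each pair is joined with probability $C/N$, and $J_{ij}=J_{ji}$.
\item \emph{Asymmetric graphs} ($P_s=0$). Each node draws a Poisson$(C)$ number of parents, independently and uniformly. Repeated parents count as separate inputs.
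\end{itemize}
In the second model there are on average $O(1)$ loops, repeated edges and reciprocal edges. Removing them does not affect our results, which concern averages of local quantities.

The data are $n$ pairs $(\sigma,\sigma')$ of successive configurations. The estimators see only the averages $\hat m_j$, $\hat m_i'$ and $\hat c_{ij}$ of $\sigma_j$, $\sigma_i'$ and $\sigma_i'\sigma_j$. To find an unknown graph we also use the equal-time covariance $\hat\Sigma$, together with the delayed covariance $\hat\Sigma'_{ij}=\hat c_{ij}-\hat m_i'\hat m_j$. The error is
\begin{equation}
\Delta^2=\frac1N\sum_i\Big[(\hat\theta_i-\theta_i)^2+\sum_{j=1}^N(\hat J_{ij}-J_{ij})^2\Big].
\end{equation}
It counts false edges, and it bounds $C$ times the square of the error $\Delta J$ of \cite{Zhang}. All constants below are independent of $N$.

\section{Existing reconstruction methods}\label{sec:old}

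If complete configurations are available, Ising models of bounded degree and width can be learned efficiently from their dynamics or from metastable samples \cite{raw}. We do not improve on those algorithms. Our question is what can be done with low-order statistics.

For equilibrium models, Jayakumar et al.\ \cite{Jaya} showed that moments of order $O(\gamma+\log(1/\varepsilon))$ suffice for accuracy $\varepsilon$ on any graph of width $\gamma$. This order grows with the coupling strength and the accuracy, and they ask what lower orders can achieve. Bethe formulas use only pairs \cite{bethe}, but they fail when several states are mixed. Ricci-Tersenghi \cite{bethe} singled out frustrated models in a field at low temperature as an open problem. Nguyen and Berg \cite{NB} proposed to cluster the configurations into states first, and supported this numerically. Coja-Oghlan and Perkins \cite{CP} proved that Gibbs measures on random graphs split into Bethe states when some spins are pinned. Both constructions need more than pair averages.

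For kinetic models, mean-field theories give relations $\Sigma'=A\Sigma$ and are designed for dense or weakly coupled networks \cite{MF}. On sparse graphs the cavity equations go back to \cite{DGZ,Neri}, and matrix product versions reduce their cost \cite{MPS}. On fully asymmetric graphs they are expected to describe the stationary state, in agreement with simulations \cite{TKA}. We know of no earlier proof that pair statistics give consistent reconstruction at strong coupling and late times in either of our ensembles.

\section{Cavity reconstruction}\label{sec:new}

\subsection{Symmetric graphs}

Let the graph be known and the fields constant in time. Use the pairs $(\sigma(t+2s),\sigma(t+2s+1))$ with $0\le s<n$. Define
\begin{gather}
\hat p_{ij}(\alpha,\alpha')=\tfrac14\big(1+\alpha\hat m_i'+\alpha'\hat m_j+\alpha\alpha'\hat c_{ij}\big),\qquad \alpha,\alpha'=\pm1,\nonumber\\
\hat J_{ij}=\frac14\sum_{\alpha,\alpha'}\alpha\alpha'\log\hat p_{ij},\qquad
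\hat\theta_i=(1-d_i)\artanh\hat m_i'+\frac14\sum_{j\in\partial i}\sum_{\alpha,\alpha'}\alpha\log\hat p_{ij}.\label{eq:bethe}
\end{gather}
Each estimate is clipped to $[-B,B]$, and is set to zero if undefined. These are the static Bethe formulas, applied to spins one time step apart.

\begin{theorem}\label{thm:sym}
For every $\varepsilon>0$ there are $B$ and $K_0$ such that for each $K\ge K_0$ there are $t_0$ and $N_0$ with the following property. Let $N\ge N_0$ and $t_1\ge t_0$. Start the dynamics from any state, which may depend on the network. Choose $t$ uniformly from $\{0,\dots,t_1-1\}$ and $n$ uniformly from $\{2,4,\dots,2^K\}$. Then the estimator \eqref{eq:bethe} satisfies $\E\Delta^2\le\varepsilon$.
\end{theorem}

There is no upper bound on $t_1$, so both aging and equilibrium dynamics are covered.

\subsection{Asymmetric graphs}

Now the graph is unknown. The estimator has parameters $\zeta,b,B$ and treats each node in two steps.

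First, solve the linear program (a Dantzig selector \cite{CT})
\begin{equation}\label{eq:lp}
\hat A_i\in\arg\min\big\{\|A\|_1:\ A\in\mathbb R^N,\ \|\hat\Sigma'_{i\cdot}-A\hat\Sigma\|_\infty\le\zeta\big\},
\end{equation}
and put $\widehat{\partial i}=\{j:|\hat A_{ij}|>b\}$. If the program is infeasible or $|\widehat{\partial i}|>B$, output zero.

Second, let $\xi_j$ be independent spins with means $\hat m_j$. Over parameters in $[-B,B]$, maximize the concave function
\begin{equation}\label{eq:lik}
\mathcal L_i(\theta,J)=\theta\hat m_i'+\sum_{j\in\widehat{\partial i}}J_j\hat c_{ij}-\E_\xi\log2\cosh\Big(\theta+\sum_{j\in\widehat{\partial i}}J_j\xi_j\Big).
\end{equation}
Its stationarity conditions are the matching equations of \cite{Zhang} at $P_s=0$, with measured magnetizations in place of propagated ones. Both steps take polynomial time.

\begin{theorem}\label{thm:asym}
For every $\varepsilon>0$ there are constants $\zeta,b,B,T,L$ such that the following holds for all large $N$ and all $n\ge L\log N$. Take data of either kind:
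\begin{enumerate}
\item[(a)] the pairs $(\sigma(t),\sigma(t+1))$, $T\le t<T+n$, of one trajectory with constant fields;
\item[(b)] the pairs at one time $t\ge T$ in $n$ independent runs with arbitrary time-dependent fields, the target fields being $\theta_i(t)$.
\end{enumerate}
The initial law is arbitrary and may depend on the network. If it is uniform, every $t\ge0$ is allowed in (b). Then $\E\Delta^2\le\varepsilon$, and the expected fraction of nodes with $\widehat{\partial i}\ne\partial i$ is at most $\varepsilon$.
\end{theorem}

\section{Performance on symmetric graphs}\label{sec:sym}

The idea is that very slow degrees of freedom act as constant cavity fields during the window, while very fast ones average out. Those with time scales comparable to the window cause errors, but they can be important for only a few window lengths.

\subsection{A tree in equilibrium}

Let $\mu$ be an Ising measure on a finite tree with a marked site $i$. Write $v$ for the spins at even distance from $i$, and $u$ for the others. A \emph{sweep} resamples $u$ given $v$, and then $v$ given $u$. Let $X_0,X_1,\dots$ be the stationary chain of sweeps.

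Suppose that $d_i$ and the widths of $i$ and its neighbors are at most $\Gamma$. Call a law on the star $\{i\}\cup\partial i$ a \emph{Bethe law} if
\begin{equation}\label{eq:star}
p(\alpha)\propto\exp\Big[\alpha_i\Big(\theta_i+\sum_{j\in\partial i}J_{ij}\alpha_j\Big)\Big]\prod_{j\in\partial i}(1+a_j\alpha_j),\qquad |a_j|\le\tanh\Gamma .
\end{equation}
Summing over $\alpha_j$ produces a factor proportional to $e^{\alpha_iy_j}$ for some $y_j$. So the mean of $\alpha_i$ is $\tanh(\theta_i+\sum_jy_j)$. The logarithm of the pair marginal is $J_{ij}\alpha_i\alpha_j+\alpha_i(\theta_i+\sum_{l\neq j}y_l)$ plus a function of $\alpha_j$. Hence the formulas \eqref{eq:bethe} are exact for every Bethe law.

\begin{lemma}\label{lem:tree}
Let $\hat p^{(k)}$ be the empirical law of the star over $2^k$ sweeps. There are random Bethe laws $p^{(k)}$ such that, for $K\ge2$,
\[
\frac1K\sum_{k=1}^K\E\big|\hat p^{(k)}-p^{(k)}\big|^2\le c\Big(\frac{\log K}{K}\Big)^{1/4},
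\]
where $c$ depends only on $\Gamma$.
\end{lemma}

\begin{proof}
Throughout, $c$ and the implied constants depend only on $\Gamma$.

\emph{Energy estimates.} On $L^2(\mu)$ let $P=\E[\,\cdot\,|u]$, $Q=\E[\,\cdot\,|v]$ and $S=PQP$. The Markov operator $S$ is self-adjoint with spectrum in $[0,1]$. The transition operator for $n$ sweeps is $(QP)^n=QS^{n-1}P$. Define the energy
\[
\En(g)=\|g-Pg\|^2+\|g-Qg\|^2 .
\]
For $|g|\le1$ and $n\ge1$,
\begin{equation}\label{eq:energy}
\En(S^ng)\le\frac1n,\qquad \|g-S^ng\|^2\le3n\En(g),\qquad \E[g(X_n)-g(X_0)]^2\le c\sqrt{n\En(g)} .
\end{equation}
For the first bound, use $\En(S^ng)=\langle g,S^{2n}(1-S)g\rangle$. For the second, use $(1-x^n)^2\le n(1-x)$ on $[0,1]$, together with
\[
\langle g,(1-S)g\rangle=\|g-Pg\|^2+\|(1-Q)Pg\|^2\le3\En(g).
\]
The left side of the third equals $2\langle g,g-QS^{n-1}Pg\rangle$. This is at most $2(\|g-Qg\|+\|g-S^{n-1}g\|+\|g-Pg\|)$, and the second bound applies.

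Each term of $\En(g)$ is half the mean square change of $g$ under a resampling. Therefore a Lipschitz function of $g_1,\dots,g_r$ has energy at most a constant times $\sum_l\En(g_l)$.

\emph{The cavity measure.} Let $\mu_0$ be the measure with the edges at $i$ removed, and mark its objects by the subscript $0$. Let $\chi_\alpha$ be the indicator that the star equals $\alpha$. The density $d\mu/d\mu_0$ equals $\sum_\alpha w_\alpha\chi_\alpha$, where $w_\alpha\propto\exp(\alpha_i\sum_jJ_{ij}\alpha_j)$ and $c^{-1}\le w_\alpha\le c$. Since $\|g-Pg\|^2$ is the minimum of $\|g-\phi(u)\|^2$ over $\phi$, and likewise for $Q$, we have $c^{-1}\En_0\le\En\le c\En_0$.

Let $\ell=\lceil\log_2K\rceil$, $L=2^\ell$ and $n=2^k$. The values $k\le2\ell$ contribute $O(\ell/K)$ to the claimed average, so assume $k>2\ell$. Define functions of the configuration by
\[
q_\alpha=S_0^{nL}\chi_\alpha,\qquad p_\alpha=\frac{w_\alpha q_\alpha}{\sum_{\alpha'}w_{\alpha'}q_{\alpha'}} .
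\]
Under $\mu_0$ the site $i$ and the branches are independent, and $S_0$ is a tensor product over them. Thus $q$ is a product law, with means $\tanh\theta_i$ and $a_j=S_0^{nL}u_j$. Also $|a_j|\le\tanh\Gamma$, because $|Q_0u_j|\le\tanh\Gamma$. So $p$ is a Bethe law at every configuration, and \eqref{eq:energy} gives
\begin{equation}\label{eq:slow}
\En(p_\alpha)\le \frac{c}{nL}.
\end{equation}

Put $\kappa_k=\max_\alpha\|S_0^{n/L^2}\chi_\alpha-q_\alpha\|_0$. For $x\in[0,1]$ the numbers $x^{2^{k-2\ell}}-x^{2^{k+\ell}}$ lie in $[0,1]$, and by telescoping their sum over $k$ is at most $3\ell$. The spectral theorem therefore gives
\begin{equation}\label{eq:scales}
\sum_{k>2\ell}\kappa_k^2\le c\,\ell .
\end{equation}
If $|g|\le1$ and $\En(g)\le cL/n$, self-adjointness and \eqref{eq:energy} give
\begin{equation}\label{eq:test}
|\langle\chi_\alpha-q_\alpha,g\rangle_0|\le\kappa_k+\|g-S_0^{n/L^2}g\|_0\le\kappa_k+cL^{-1/2}.
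\end{equation}

\emph{The time average.} Fix $\alpha$, and put $\psi=\chi_\alpha-p_\alpha$ and $g=S^{2n/L}\psi$. Then
\[
\|S^{n/L}\psi\|^2=\langle\psi,g\rangle=\sum_{\alpha'}w_{\alpha'}\big\langle\chi_{\alpha'},(\delta_{\alpha\alpha'}-p_\alpha)g\big\rangle_0 .
\]
Each function $(\delta_{\alpha\alpha'}-p_\alpha)g$ is bounded by one and has energy at most $cL/n$. By \eqref{eq:test} we may replace $\chi_{\alpha'}$ by $q_{\alpha'}$, at a cost $O(\kappa_k+L^{-1/2})$. After this replacement the sum vanishes, by the definition of $p_\alpha$. Hence $\|S^{n/L}\psi\|\le c(\kappa_k^{1/2}+L^{-1/4})$.

At lags larger than $n/L$, the correlation $\E[\psi(X_s)\psi(X_{s'})]$ is at most $\|S^{n/L}\psi\|$ in absolute value. So
\[
\E\Big[\frac1n\sum_{s<n}\psi(X_s)\Big]^2\le\frac3L+\|S^{n/L}\psi\| .
\]
By \eqref{eq:energy} and \eqref{eq:slow}, $\E[p_\alpha(X_s)-p_\alpha(X_0)]^2\le cL^{-1/2}$ for $s<n$. Taking $p^{(k)}=p(X_0)$, we obtain $\E|\hat p^{(k)}-p^{(k)}|^2\le c(\kappa_k^{1/2}+L^{-1/4})$. Averaging over $k$ with \eqref{eq:scales} and Jensen's inequality completes the proof.
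\end{proof}

\subsection{Proof of Theorem~\ref{thm:sym}}

Choose $B$ so that nodes with $\gamma_i>B$ contribute at most $\varepsilon/4$ to $\E\Delta^2$. Then choose $\Gamma\ge B$ so that the remaining nodes that violate the assumptions of Lemma~\ref{lem:tree} contribute at most $\varepsilon/4$. Both choices are possible because degrees and widths have all moments.

Bethe laws have entries bounded below, and \eqref{eq:bethe} is smooth and exact on them. In the setting of Lemma~\ref{lem:tree}, the squared error at any other node is therefore at most $c(B,\Gamma)|\hat p^{(k)}-p^{(k)}|^2$. Choose $K_0$ so that its mean is at most $\varepsilon/4$ for $K\geq K_0$.

It remains to compare the true dynamics with equilibrium on a tree. We use entropy dissipation, as in the theory of locally stationary distributions \cite{LSD}. Let $R=2^{K+1}+2$. Call $i$ \emph{regular} if its ball of radius $2R$ is a tree with at most $M$ sites, all of width at most $M$. The expected fraction of irregular nodes is arbitrarily small when $M$ and $N$ are large. Let $\mathcal B_i$ be the ball of radius $R$. Each site lies in $\mathcal B_i$ for at most $M$ regular nodes $i$.

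The kernel $W$ is reversible with respect to
\[
\pi(\sigma)\propto e^{\theta\cdot\sigma}\prod_l\cosh\Big(\theta_l+\sum_jJ_{lj}\sigma_j\Big).
\]
Fix the network and let $\rho_t$ be the law of $\sigma(t)$. The chain rule for relative entropy gives
\begin{equation}\label{eq:diss}
\KL(\rho_t\|\pi)-\KL(\rho_{t+1}\|\pi)=\E\,\KL\big(\mathrm{law}(\sigma(t)\,|\,\sigma(t+1))\,\big\|\,W(\cdot\,|\,\sigma(t+1))\big).
\end{equation}
Summed over $t$, this is at most $-\log\min\pi\le N\log2+3\sum_l\gamma_l$. Let $\eta_{i,t}$ be the right side of \eqref{eq:diss} with $\sigma(t)$ restricted to $\mathcal B_i$. Since $W(\cdot|\sigma)$ is a product law, Shearer's inequality bounds $\sum_{i\text{ regular}}\eta_{i,t}$ by $M$ times \eqref{eq:diss}. So $N^{-1}\sum_{i\text{ regular}}\eta_{i,t}$ has mean $O(M/t_1)$, averaging over the network and $t$.

For regular $i$, let $u$ be the spins $\sigma_l(t)$ at odd distance from $i$ in $\mathcal B_i$. Let $v$ be the spins $\sigma_l(t+1)$ at even distance. Freeze the spins at distance $R$. Resampling the interior $v$ given $u$ preserves the law of $(u,v)$ exactly. By Pinsker's inequality, resampling the interior $u$ given $v$ changes this law by at most $\sqrt{2\eta_{i,t}}$ in total variation.

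For each boundary value, all transition probabilities of a sweep are bounded below in terms of $M$. Doeblin's contraction then shows that the law of $(u,v)$ is within $c(M)\sqrt{\eta_{i,t}}$ of a mixture, over boundary values, of Ising measures on the interior tree.

Influences travel at most two edges per sweep. During the window, the star of $i$ therefore evolves exactly as it would with the boundary frozen, and Lemma~\ref{lem:tree} applies to each component of the mixture. The errors at the nodes under consideration are bounded. Taking $M$, and then $t_0$ and $N_0$, large makes the total cost of the comparison at most $\varepsilon/4$. \qed

\section{Performance on asymmetric graphs}\label{sec:asym}

Here the dynamics is irreversible, and we use the randomness of the wiring instead. Define the cavity map $F_t:[-1,1]^N\to[-1,1]^N$ by letting $F_t(m)_i$ be the mean of $f_{i,t}$ when its inputs are independent with means $m_j$. It is multilinear in the inputs, and all its mixed derivatives in them are bounded by one. Write $F^{s,t}=F_{t-1}\circ\dots\circ F_s$ and $\|x\|^2=N^{-1}\sum_ix_i^2$.

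The \emph{in-tree} of depth $k$ of $i$ is the tree of directed walks of length at most $k$ that end at $i$. It is \emph{proper} if no node occurs in it twice. In that case $F^{s,s+k}(x)_i=\E[\sigma_i(s+k)\,|\,\sigma(s)=x]$.

\begin{proposition}\label{prop}
For every $\varepsilon>0$ there is $T$ such that, for all large $N$ and all fields,
\[
\E\sup_{x,y\in[-1,1]^N}\|F^{0,T}(x)-F^{0,T}(y)\|^2\le\varepsilon .
\]
\end{proposition}

The supremum is inside the expectation, so the initial state may be chosen after the network has been seen.

\subsection{Two lemmas}

On an in-tree of depth $k$, call the vertices at depth $k$ its \emph{leaves}. Let $g$ be the multilinear function that gives the mean spin of the root in terms of the leaf spins $k$ steps earlier. Let $\pi_k$ be the maximum of $\prod_w\tanh^2\gamma_w$ over paths from a leaf to the root, where the leaf itself is omitted from the product. Put $\pi_k=0$ if there is no leaf.

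\begin{lemma}\label{lem:var}
If the leaf spins are independent, with any means, then $\Var g\le\pi_k$. On the Galton--Watson in-tree, $\E\pi_k\le2^{-k/r}$ for a constant $r$.
\end{lemma}

\begin{proof}
Let $M_w$ be the conditional mean of the spin at $w$ given the leaves, and let $p_w=\E M_w$. Expand the update function of $w$ as $f=\sum_Sc_S\prod_{j\in S}(\sigma_j-p_j)$. Suppose that every parent $j$ satisfies $\Var M_j\le\rho(1-p_j^2)$, with $\rho\le1$. The parents are independent, so
\[
\Var M_w=\sum_{S\ne\emptyset}c_S^2\prod_{j\in S}\Var M_j\le\rho\Var f\le\rho(\tanh^2\gamma_w-p_w^2)\le\rho\tanh^2\gamma_w\,(1-p_w^2).
\]
Induction from the leaves gives the first claim. By dominated convergence there is $r\ge1$ with $\E[d\tanh^{2r}\gamma]\le1/2$. Bounding the maximum over paths by the sum gives $\E\pi_k^r\le2^{-k}$.
\end{proof}

The next lemma is a directed version of the entropy inequalities for typical processes on random graphs \cite{BS}. Give each node a \emph{mark} $a_i$ from a fixed finite set, which determines $d_i$. For a labelling $Z$ of the nodes by a fixed finite alphabet, let $\lambda_Z$ be the empirical law of $(a_i,Z_i,Z_{\partial i})$. For a law $\lambda$ of $(a_o,Z_o,Z_{\partial o})$, let $\mu$ be the marginal of $Z_o$ and put
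\[
D(\lambda)=\E\,\KL\big(\lambda(Z_{\partial o}\,|\,a_o)\,\big\|\,\mu^{\otimes d_o}\big),\qquad
\Psi(\lambda)=H(Z_o\,|\,a_o,Z_{\partial o})-D(\lambda).
\]

\begin{lemma}\label{lem:count}
With probability at least $1-1/N$ over the choice of parents, every random labelling $Z$, whose law may depend on the graph, satisfies $H(Z)\le N\,\E\Psi(\lambda_Z)+O(\log N)$.
\end{lemma}

\begin{proof}
Fix $\lambda$. At most $e^{NH(Z_o|a_o)}$ labellings have the right joint frequencies with the marks. For each of them, the labels of the parents are independent with law $\mu$. By the method of types, the probability that $\lambda_Z=\lambda$ is at most
\[
\exp\big\{-N[I(Z_o;Z_{\partial o}\,|\,a_o)+D(\lambda)]\big\}.
\]
So the expected number of labellings of type $\lambda$ is at most $e^{N\Psi(\lambda)}$. There are $N^{O(1)}$ types. By Markov's inequality, with the stated probability each type has at most $N^{O(1)}e^{N\Psi(\lambda)}$ labellings. Now use $H(Z)=H(\lambda_Z)+H(Z|\lambda_Z)$.
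\end{proof}

\subsection{Proof of Proposition~\ref{prop}}

\emph{Step 1: reductions.} At the end we choose integers $k\le K$ and $q$, depending only on $\varepsilon$, $C$ and $r$. Put $T=(q+1)K$. The mark of a node consists of its degree, its ordered couplings and its fields at times $0,\dots,T-1$.

We may assume that there are finitely many marks. Indeed, remove the inputs of nodes whose degree or width exceeds $1/\delta$. Round the remaining couplings and fields toward zero, to multiples of $\delta$. For fixed $T$, the resulting change of $F^{0,T}(x)_i$ tends to zero in probability as $\delta\to0$, uniformly in $x$, the fields and large $N$. This is because the size of the in-tree is tight and each update is Lipschitz. Degrees and widths do not increase, so the same $r$ works. The couplings remain symmetric in sign.

It suffices to show that, with probability tending to one,
\begin{equation}\label{eq:goal}
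\sup_x\|F^{0,T}(x)-F^{T-k,T}(0)\|^2\le\varepsilon/10 .
\end{equation}
Suppose not. Along a subsequence we can then choose fields, networks and points $x$ that violate \eqref{eq:goal} and have the following properties.
\begin{itemize}
\item Lemma~\ref{lem:count} holds for the finitely many alphabets used below.
\item The mean square out-degree is at most $\Lambda=C^2+C+1$.
\item All but $o(N)$ in-trees of depth $K+T$ are proper, and all but $o(N^2)$ pairs of them are disjoint. Their empirical law is within $o(1)$ of the Galton--Watson law with independent marks.
\end{itemize}
Each property has probability tending to one, the last two by the usual first and second moment estimates.

Put $m(t)=F^{0,t}(x)$ and attach $m_w(0),\dots,m_w(T)$ to every vertex $w$ of each in-tree. By compactness we may assume that the empirical law of these decorated trees converges. From now on $\E$ refers to the limit, whose root is $o$. Let $0\le\phi\le1$ be a continuous function of the decorated in-tree of depth less than $K$. The Cauchy--Schwarz inequality, applied to out-degrees before the limit, gives
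\begin{equation}\label{eq:dom}
\E\sum_{j\in\partial o}\phi(j)\le\sqrt{\Lambda\,\E\phi(o)} .
\end{equation}

\emph{Step 2: an entropy bound.} Let $I\subseteq\{0,\dots,T\}$ be a set of times. Given the decorated tree, draw independent spins $\xi_w(t)$ with means $m_w(t)$, for $w$ at depth $\ell$ and $t\in I$. Call this array $\xi^\ell(I)$. Let $Y^\ell(I)$ consist of $\xi^\ell(I)$ and the marks at depths less than $\ell$. Then $Y^{\ell+1}(I)$ consists of $a_o$ and the variables $Y^\ell_j(I)$ of the parents $j$. Let $\mu_\ell$ be the law of $Y^\ell(I)$, and put
\[
D_\ell(I)=\E\,\KL\big(\mathrm{law}((Y^\ell_j(I))_{j\in\partial o}\,|\,a_o)\,\big\|\,\mu_\ell^{\otimes d_o}\big).
\]
This quantity is nonnegative and increasing in $I$. Let $h(m)$ be the entropy of a spin with mean $m$. We claim that for $\ell<K$ and $0\le s\le T$,
\begin{equation}\label{eq:key}
D_\ell([s,T])\le\E h\big(\E[m_o(s)\,|\,Y^K([s,T])]\big)-\E h(m_o(s)).
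\end{equation}

To see this, run the true dynamics on the finite network from time $s$ to $T$, starting from independent spins with means $m_i(s)$. Let $Z_i$ record the marks at depths less than $K-1$ in the in-tree of $i$, and all spin paths at depths at most $K-1$. Given the network, $Z$ is equivalent to the whole trajectory. Therefore
\[
\frac{H(Z)}N\longrightarrow\E h(m_o(s))+\sum_{t=s}^{T-1}H\big(\sigma_o(t+1)\,|\,a_o,\sigma_{\partial o}(t)\big).
\]
Disjoint in-trees use independent noise, so $\lambda_Z$ converges in probability to a deterministic limit $\lambda$. Since $\Psi$ is upper semicontinuous and bounded above, Lemma~\ref{lem:count} shows that the last display is at most $\Psi(\lambda)$.

On a tree, $\sigma_w(t)$ uses only the noise at time $t-e$ of the ancestors of $w$ at distance $e\ge0$. Here the initial spins count as noise. For $w$ at a fixed depth, these sets of noise variables are disjoint for distinct pairs $(w,t)$. Thus the spins at depth $\ell$ have exactly the law of $\xi^\ell([s,T])$, and data processing gives $D_\ell([s,T])\le D(\lambda)$.

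Given $a_o$ and $Z_{\partial o}$, only the path of $o$ is needed to determine $Z_o$. The chain rule gives
\[
H(Z_o\,|\,a_o,Z_{\partial o})\le H\big(\sigma_o(s)\,|\,Y^K([s,T])\big)+\sum_{t=s}^{T-1}H\big(\sigma_o(t+1)\,|\,a_o,\sigma_{\partial o}(t)\big).
\]
The two sums over $t$ cancel. Given the decorated tree, $\sigma_o(s)$ has mean $m_o(s)$ and is independent of the spins at depth $K$. This proves \eqref{eq:key}. In particular $D_\ell([0,T])\le\log2$, however large $T$ is.

\emph{Step 3: factorization.} Let $u\notin I$ and $k'\le K$. Suppose that
\[
D_\ell(I\cup\{u\})-D_\ell(I)\le\eta\qquad\text{for all }\ell<k'.
\]
Let $\nu(\cdot|y)$ be the law of $\xi_o(u)$ given $\xi_o(I)=y$. Let $e_\ell$ be the total variation distance between the law of $\xi^\ell(u)$ given $Y^\ell(I)$ and the product $\bigotimes_w\nu(\cdot|\xi_w(I))$. Then $e_0=0$.

By the chain rule, the increment of $D_\ell$ is a mean relative entropy. It compares the law of $\xi^{\ell+1}(u)$ given $Y^{\ell+1}(I)$ with the product, over the parents $j$, of the laws of $\xi^\ell(u)$ given $Y^\ell(I)=Y_j^\ell(I)$. Pinsker's inequality, the triangle inequality and \eqref{eq:dom} give
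\[
\E e_{\ell+1}\le\sqrt{\eta/2}+\sqrt{\Lambda\,\E e_\ell}.
\]
Hence $\E e_{k'}\le\omega_{k'}(\eta)$, where the increasing function $\omega_{k'}$ depends only on $k'$ and $\Lambda$, and tends to zero with $\eta$.

\emph{Step 4: predicting the present from the future.} We make the right side of \eqref{eq:key} small by a pigeonhole argument, which resembles the pinning lemma \cite{pin} with later times in place of pinned spins. Since $\sum_{\ell<K}D_\ell([0,T])\le K$, some $s\in\{K,2K,\dots,qK\}$ satisfies
\[
D_\ell([s-K,T])-D_\ell([s,T])\le K/q\qquad\text{for all }\ell<K .
\]
Apply Step 3 with $I=[s,T]$, $u=s-K$ and $k'=K$. Let $p_w$ be the mean of $\nu(\cdot|\xi_w(I))$, and let $g$ be the root function from time $u$ to time $s$. Given the decorated tree and $\xi^K(I)$, the mean of $g(\xi^K(u))$ is $m_o(s)$. Jensen's inequality, Step 3 and Lemma~\ref{lem:var} give
\[
\E[m_o(s)-g(p)]^2\le\E[g(\xi^K(u))-g(p)]^2\le2^{-K/r}+4\omega_K(K/q)=:\delta_* .
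\]
The predictor $g(p)$ is a function of $Y^K(I)$, so the conditional expectation in \eqref{eq:key} predicts $m_o(s)$ at least as well in mean square. Since $|h(m)-h(m')|\le2|m-m'|^{1/2}$, we obtain
\[
D_\ell([s,T])\le2\delta_*^{1/4}\qquad\text{for all }\ell<K .
\]

\emph{Step 5: conclusion.} We have $T-k\ge s$. So Step 3 applies with $I=\emptyset$, $u=T-k$, $k'=k$ and $\eta=2\delta_*^{1/4}$. Up to a total variation error $\omega_k(\eta)$, the spins $\xi^k(T-k)$ are independent, identically distributed and independent of the marks.

Let $g$ now be the root function from time $T-k$ to time $T$. Flipping a leaf spin together with its coupling changes neither $g(\xi)$, nor $g(0)$, nor the law of the marks. Under the product law we may therefore take the leaf spins to be uniform, and then $g$ has mean $g(0)$. As in Step 4,
\[
\E[m_o(T)-g(0)]^2\le2^{-k/r}+4\omega_k(2\delta_*^{1/4}).
\]
The left side is the limit of $\|F^{0,T}(x)-F^{T-k,T}(0)\|^2$. Choosing $k$, then $K$, then $q$ large makes the right side smaller than $\varepsilon/10$. This is a contradiction. \qed

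\subsection{Proof of Theorem~\ref{thm:asym}}

The constants are chosen in the order $B$; $\Gamma$ and $b$; $\zeta$; $\delta$; $T$; $L$.

\emph{A reference law.} Draw a configuration $x$ and run the dynamics for $T$ and $T+1$ steps to obtain $(\sigma,\sigma')$. In case (a), $x$ is drawn from the empirical law of $\sigma(0),\dots,\sigma(n-1)$. In case (b), it has the law of $\sigma(t-T)$. For a uniform start with $t<T$, use the true law of the pair and take $x$ to be trivial. Write $m,m',c,\Sigma,\Sigma'$ for the statistics of this reference law.

For $L$ large, with probability $1-O(1/N)$, all measured first and second moments are within $\delta$ of their reference values. In case (b) this is Hoeffding's inequality with a union bound. In case (a), subtract from each observation at time $t$ its conditional mean given $\sigma(t-T)$. Along each residue class modulo $T+1$, these differences are bounded martingale increments, so Azuma's inequality applies. The covariances are then accurate to $3\delta$.

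Put $M_j=\E[\sigma_j|x]$ and $e_j=\E|M_j-m_j|$, with expectations under the reference law. Whatever the law of $x$, the average of $e_j^2$ over $j$ is at most the supremum in Proposition~\ref{prop} plus the fraction of improper in-trees. (The fields are arbitrary, so the proposition applies to any time window.) If $x$ is trivial, then $e_j=0$.

\emph{Good nodes.} Call $i$ \emph{good} if $d_i\le B$, $\gamma_i\le B$, its undirected ball of radius $2T$ is a tree, and every parent $j$ satisfies
\[
\gamma_j\le\Gamma,\qquad |J_{ij}|\sech^2B\ge2b,\qquad e_j\le\delta .
\]
The squared error at any node is at most $2B^2(B+1)+2\gamma_i^2$. Degrees and widths have exponential tails, so the nodes with $d_i>B$ or $\gamma_i>B$ contribute arbitrarily little for large $B$. Given $B$, the other conditions fail on an arbitrarily small expected fraction of nodes. For the condition on $e_j$, note that this fraction is at most the average of $\mathbf 1\{e_j>\delta\}$ weighted by out-degree. It is small for suitable $T$, by Proposition~\ref{prop} and the Cauchy--Schwarz inequality. So it suffices to treat a good node $i$.

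\emph{The linear relation.} Expand the update function as
\[
f_i(\sigma)=\sum_{S\subseteq\partial i}c_S\prod_{j\in S}(\sigma_j-m_j),\qquad |c_S|\le1 .
\]
Put $A_{ij}=c_{\{j\}}$ for parents and $A_{ij}=0$ otherwise. Then $\|A_i\|_1\le B$, and $|A_{ij}|\ge|J_{ij}|\sech^2\gamma_i\ge2b$ for parents.

Given $x$, the parents use disjoint sets of noise variables. Any spin $\sigma_l$ shares noise with at most one of them. To prove this, assign heights in the tree around $i$, with $i$ at height zero and each parent one higher than its child. If $\sigma_l$ and $\sigma_j$ share noise, then $l$ and $j$ have a common ancestor at equal distance. So they are joined by a walk in the ball at heights at least one. Two such parents would be joined by a walk that avoids $i$, which is impossible in a tree.

Every $S$ with $|S|\ge2$ thus contains a parent $j$ that, given $x$, is independent of $\sigma_l$ and the other parents. Its factor may be replaced by $M_j-m_j$. The covariance of $\prod_{j\in S}(\sigma_j-m_j)$ with $\sigma_l$ is therefore at most $2^{|S|}\delta$ in absolute value. Summing over $S$ gives
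\begin{equation}
|\Sigma'_{il}-(A_i\Sigma)_l|\le3^B\delta\qquad\text{for every }l .
\end{equation}

\emph{The graph.} Take $\delta$ so small that $3^B\delta+3(B+1)\delta\le\zeta$. Then $A_i$ is feasible in \eqref{eq:lp}, so $\|\hat A_i\|_1\le\|A_i\|_1$. The difference $z=\hat A_i-A_i$ satisfies
\[
\|z\|_1\le2\|z_{\partial i}\|_1,\qquad \|z\|_1\le2B,\qquad \|z\hat\Sigma\|_\infty\le2\zeta .
\]
Consequently $z\Sigma z^{\mathsf T}\le4B\zeta+12B^2\delta\le8B\zeta$.

The spins are conditionally independent given the previous configuration, so $\Sigma\succeq\mathrm{diag}(\sech^2\gamma_l)$. This also holds for a uniform configuration. Hence $\|z_{\partial i}\|_2^2\le8B\zeta\cosh^2\Gamma$, and
\[
\|z\|_1\le B\sqrt{32\zeta}\,\cosh\Gamma<b
\]
for small $\zeta$. Thresholding at $b$ therefore gives $\widehat{\partial i}=\partial i$.

\emph{The parameters.} Given $x$, the parents are independent with means $M_j$. Their joint law is thus within $B\delta$ in total variation of the product law with means $\hat m_j$. Since $m_i'=\E f_i$ and $c_{ij}=\E[f_i\sigma_j]$, each component of $\nabla\mathcal L_i$ at the true parameters is $O(B\delta)$.

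On the box $[-B,B]^{1+d_i}$, the negative Hessian of $\mathcal L_i$ is at least
\[
\sech^2(B^2+B)\;\E_\xi\big[(1,\xi)(1,\xi)^{\mathsf T}\big].
\]
Because $|\hat m_j|\le\tanh\Gamma+\delta$, its smallest eigenvalue is bounded below in terms of $B$ and $\Gamma$ when $\delta$ is small. The true parameters lie in the box. By strong concavity, the maximizer is within $c(B,\Gamma)\delta$ of them. Taking $\delta$ small completes the proof. \qed

\section{Conclusion and discussion}

On sparse random graphs that are fully symmetric or fully asymmetric, statistics of order two suffice for efficient and asymptotically exact reconstruction at every coupling strength. Theorem~\ref{thm:sym} gives a dynamical answer, for sparse graphs, to the low-temperature problem raised in \cite{bethe}. Its proof uses only the local tree structure and the tails of degrees and widths, so it applies to ferromagnets as well as to spin glasses. It concerns window averages, and makes no claim about full Boltzmann averages. Theorem~\ref{thm:asym} confirms the conjecture of \cite{Zhang} for the estimator \eqref{eq:lik}, in the sense that its error vanishes, and extends it to unknown graphs and stationary data. We have not analyzed the original gradient iteration.

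The guarantees are averages over nodes, and the constants produced by the proofs are far too large to predict performance at small $N$. In the symmetric case the graph must be known, and the window is long but bounded as $N\to\infty$. The main open case is $0<P_s<1$. There the dynamics is irreversible and the parents of a spin are correlated by feedback, so neither argument applies.

\end{document}
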